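\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Comp}{\mathcal{C}}
\newcommand{\Hk}{\mathcal{H}_k}
\newcommand{\Touch}{\mathcal{T}}
\newcommand{\con}{\leftrightarrow}
\newcommand{\ncon}{\nleftrightarrow}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\vol}{vol}

\title{A universal second moment bound for the components of binomial random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

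\begin{document}

\maketitle

\begin{abstract}
We study the components of the random graph $G(P)$, whose edges are present independently with probabilities given by an \emph{arbitrary} symmetric $n\times n$ matrix $P$. We prove that for every function $\varphi$ the variance of $\sum_C\varphi(C)$, summed over all components, is at most $O(\log^2 n)$ times the expectation of $\sum_C\varphi(C)^2$. In particular, the number of components of any prescribed kind is concentrated as soon as its expectation is much larger than $\log^2 n$. We also prove a central limit theorem for such sums.

For the number of vertices in large components we obtain a bound without logarithms. It shows that whenever the second largest component is of smaller order than the largest, the size of the largest is asymptotic to a number determined by first moments. None of these results requires a condition on the number of types, the spectral gap, or the distance to a critical point.
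\end{abstract}

\section{Introduction}

Erd\H{o}s and R\'enyi~\cite{ER} discovered the \emph{phase transition} of random graphs by counting components: they computed the expected number of components of a given kind, and then showed that the count stays near its expectation. The same two steps underlie the work of Bollob\'as~\cite{Bol} and {\L}uczak~\cite{Luc} on the \emph{weakly} supercritical regime. If $\varepsilon\to0$ and $\varepsilon^3n\to\infty$, then \emph{with high probability} (\emph{whp}, i.e.\ with probability tending to one) the largest component of $G(n,(1+\varepsilon)/n)$ has $(2+o(1))\varepsilon n$ vertices, and every other component is of smaller order.

Bollob\'as, Janson, and Riordan~\cite{BJR} extended the theory at constant distance from the critical point to random graphs whose vertices have different types. Closer to the critical point the concentration step is delicate. Components are then large and interact with many other components, so a useful variance bound must detect cancellation between large terms. Kang, Koch, and Pach\'on~\cite{KKP}, building on~\cite{BR}, carried out this step for two types by means of dual branching processes, and noted that their calculation would be hard to extend to three or more types. For percolation on a graph with geometry there may be no approximating branching process at all.

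In this paper we show that concentration is a consequence of the independence of the edges alone. We let every vertex have its own type, so that the probability matrix is arbitrary. Our main result (Theorem~\ref{main}) states that, up to a squared logarithm, the components of such a graph fluctuate no more than the points of a Poisson process with the same intensity. It applies to every statistic that is a sum over components, monotone or not, and it is accompanied by a central limit theorem (Theorem~\ref{clt}). For the statistic that governs the giant component we remove the logarithm (Theorem~\ref{large}). This gives a law of large numbers for a unique giant component of any order of magnitude.

The proofs use martingales associated with the exploration of components. The role of the dual branching process is taken by the component of a vertex conditioned to avoid a set of roots, and an entropy inequality for this component replaces explicit calculation.

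\section{Model and main results}

We begin with the model and the statements of the results. An outline of the main proof and a comparison with earlier work follow.

\subsection{Binomial random graphs with arbitrary edge probabilities}

Let $V=\{1,\dots,n\}$ with $n\ge2$, and let $P=(p_{u,v})\in[0,1]^{n\times n}$ be symmetric with zero diagonal. In $G(P)$ each pair $\{u,v\}$ is an edge, or is \emph{open}, with probability $p_{u,v}$, independently of all other pairs. The multi-type binomial random graph of~\cite{KKP} is the case in which $P$ is constant on blocks. Bond percolation on any finite graph is another special case.

We write $\Comp$ for the set of components of $G(P)$, viewed as labelled graphs, and $C_x$ for the component of a vertex $x$. We write $x\con y$ if $C_x=C_y$, and $L_j$ for the number of vertices of the $j$-th largest component ($L_j=0$ if there is none). If $h$ is a function on the vertices and $H$ is a graph or a vertex set, then $h(H)$ denotes the sum of $h$ over the vertices of $H$. The \emph{volume} of a vertex is one more than its expected degree:
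\[
\vol(v)=1+\sum_{u\in V}p_{u,v}.
\]
For a real number $k\ge2$, let $\Hk$ be the set of connected graphs $H$ with vertex set contained in $V$ and $\vol(H)\le k$. An \emph{additive statistic of range $k$} is a random variable
\[
\Phi=\sum_{C\in\Comp}\varphi(C),
\]
where $\varphi$ is any real function on labelled connected graphs that vanishes outside $\Hk$. Since $\vol(V)\le n^2$, the choice $k=n^2$ imposes no restriction on $\varphi$. If the expected degrees are bounded, then volume and number of vertices agree up to a constant factor.

Logarithms are natural, and $K$ denotes an absolute constant that may change from one occurrence to the next. Asymptotic statements refer to an arbitrary sequence of matrices.

\subsection{Main results}

\begin{theorem}\label{main}
Let $P$ be arbitrary and let $k\ge2$. Every additive statistic of range $k$ satisfies
\begin{equation}\label{eq:main}
\Var\Big(\sum_{C\in\Comp}\varphi(C)\Big)\le 500\log^2k\cdot\E\sum_{C\in\Comp}\varphi(C)^2 .
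\end{equation}
Moreover, every real function $Y$ of the graph $G(P)$ satisfies
\begin{equation}\label{eq:bessel}
\sum_{H\in\Hk}\Prob(H\in\Comp)\,\big(\E[Y\mid H\in\Comp]-\E Y\big)^2\le500\log^2k\cdot\Var Y ,
\end{equation}
where terms with $\Prob(H\in\Comp)=0$ are omitted.
\end{theorem}

\begin{remark}
If $\Comp$ were a Poisson process, then~\eqref{eq:main} would be an equality with the factor $1$. The factor cannot be smaller than $2$: for $n=2$ the number of isolated vertices has variance $2p_{1,2}$ times its mean. No comparable bound holds for site percolation or for hypergraphs with large edges. For instance, if a single hyperedge on all $n$ vertices is present with probability $1/2$, then the number of isolated vertices has variance $n/2$ times its mean.
\end{remark}

Taking for $\varphi$ an indicator function, we find that the first moment method is always sharp for components, up to a logarithmic factor.

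\begin{corollary}\label{counts}
Let $\mathcal{A}\subset\Hk$ be any family, let $N$ be the number of components of $G(P)$ that belong to $\mathcal{A}$, and let $\mu=\E N$. Then $\Var N\le500\mu\log^2k$, and for all $x>0$
\[
\Prob(|N-\mu|\ge x)\le4\exp\left(-\frac{x}{130\sqrt{\mu+x}\,\log k}\right).
\]
In particular, if $\mu/\log^2k\to\infty$, then whp $N=(1+o(1))\mu$.
\end{corollary}

For example, in every $G(P)$, whp and simultaneously for all $a\le b$, the number of components with between $a$ and $b$ vertices is within $O(\sqrt{\mu}\log^2n+\log^4n)$ of its mean $\mu$.

Our second result identifies the law of the fluctuations. Let $\mathcal{N}$ denote the standard normal distribution function.

\begin{theorem}\label{clt}
Let $\Phi$ be an additive statistic of range $k$ with $|\varphi|\le M$ and $\sigma^2=\Var\Phi>0$, and let $S=\E\sum_{C\in\Comp}\varphi(C)^2$. Then
\[
\sup_{x\in\R}\big|\Prob(\Phi-\E\Phi\le x\sigma)-\mathcal{N}(x)\big|
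\le K\left(\frac{M^2\log^4k}{\sigma^2}+\frac{M^2S\log^2k}{\sigma^4}\right)^{1/5}.
\]
\end{theorem}

Thus the count $N$ in Corollary~\ref{counts} is asymptotically normal whenever $\Var N$ is of larger order than $\sqrt{\mu}\log k+\log^4k$.

On the event $L_2<\ell\le L_1$, the number $n-L_1$ equals the additive statistic with $\varphi(C)=|C|\Ind_{\{|C|<\ell\}}$. Hence both theorems apply to the giant component. To follow the giant component all the way down to the critical window, however, we need a bound that loses no logarithm.

\begin{theorem}\label{large}
Let $P$ be arbitrary, let $h\colon V\to[0,\infty)$ and $\ell>0$, and let $Z_\ell=\sum_{C\in\Comp}h(C)\Ind_{\{h(C)\ge\ell\}}$. Then
\[
\Var Z_\ell\le9\,\ell\;\E Z_\ell .
\]
\end{theorem}

\begin{corollary}\label{lln}
Let
\[
\kappa=\max\Big\{\ell>0:\ \sum_{x\in V}\Prob(|C_x|\ge\ell)\ge\ell\Big\}.
\]
For any sequence of matrices such that $L_2/L_1\to0$ in probability, we have $L_1/\kappa\to1$ in probability.
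\end{corollary}

\begin{remark}
Theorem~\ref{large} is optimal up to the constant, as percolation on a union of disjoint paths with $\ell$ vertices shows. With $h$ the indicator function of a type, it provides for any number of types the kind of second moment estimate that is proved for two types in~\cite{KKP}. In $G(n,(1+\varepsilon)/n)$ with $\varepsilon>0$, the hypothesis of Corollary~\ref{lln} holds precisely when $\varepsilon^3n\to\infty$.
\end{remark}

\subsection{Proof sketch of Theorem~\ref{main}}

We explore the components one after another and write $Y-\E Y$ as a sum of martingale increments. Conditioning on $H\in\Comp$ biases only the increments that belong to pairs meeting $H$. Some of these pairs are revealed while $H$ itself is explored, and their contribution is controlled by orthogonality. The others were found to be closed during the exploration of earlier components; we say that those steps \emph{touch} $H$. The main task is a Hardy-type inequality for sums over touching steps (Lemma~\ref{hardy}).

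We prove it by a weighted Cauchy--Schwarz inequality. The weight of a step is the conditional expectation of the volume of the component that it touches, suitably truncated. The point is that these weights almost reproduce themselves: the expected total weight of all later steps that touch the same component exceeds the present weight by at most a logarithmic factor (Lemma~\ref{future}). To see this we bound the total by a covariance. We then estimate that covariance with a \emph{different} exploration, which starts inside the touched component (Lemma~\ref{dual}).

\subsection{Related work}

In $G(n,p)$, normal limits for the numbers of tree components were proved by Barbour~\cite{Bar}, see also~\cite{BKR}, and for the giant component throughout the supercritical phase by Pittel and Wormald~\cite{PW}. For inhomogeneous random graphs with a limiting kernel, there are central limit theorems for small components and the giant component by Bhamidi, Budhiraja, and Sakanaveeti~\cite{BBS}, and for the type vector of the giant component by Ma and Sun~\cite{MS}. For percolation on lattices and related graphs see~\cite{Pen,AMC}. These results use the structure of the particular model, and in return many of them identify the asymptotic variance, which ours do not.

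Less is known for arbitrary $P$. The van den Berg--Kesten inequality gives $\Var Z_\ell\le\E\sum_{C}|C|^2\Ind_{\{|C|\ge\ell\}}$ for $h=1$, which says nothing once a giant component exists; see~\cite{BCHSS} for estimates of $\Var Z_\ell$ on transitive graphs. Hutchcroft~\cite{Hut} proved that $L_1$ is always of the order of its median. Corollary~\ref{lln} turns this into an asymptotic formula when the giant component is unique. Aldous~\cite{Ald} showed that the time at which a giant component starts to emerge is concentrated on general weighted graphs, and conjectured that uniqueness forces its subsequent growth to be deterministic. Conditions for the existence and uniqueness of large components, which we do not address, can be found in~\cite{CMW,EH}. We know of no earlier bound of the form~\eqref{eq:main} for arbitrary $P$ and $\varphi$.

Several ingredients of the proofs are borrowed. Summing centred edge variables over the pairs that meet a component goes back to Aizenman, Kesten, and Newman~\cite{AKN}. We use a ghost vertex as in~\cite{AB}, relative entropy along an exploration as in~\cite{DM}, and a correlation inequality of van den Berg, H\"aggstr\"om, and Kahn~\cite{BHK}. The weighted Cauchy--Schwarz argument is a form of the Schur test.

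\section{Explorations and dual components}\label{sec:tools}

In this section we work on any finite multigraph whose edges $e$ are open independently with probabilities $p_e\in[0,1]$. We shall often use the following \emph{deletion principle}. Given that the component of a vertex is $H$, the rest of the graph is distributed as the original random graph with the vertices of $H$ deleted. In particular, the component of any vertex outside $H$ is stochastically smaller than it is without the conditioning.

\subsection{Exploration martingales}

An \emph{exploration} reveals at each step $t=1,2,\dots$ the state $\omega_t\in\{0,1\}$ of a new edge $e_t$. The choice of $e_t$, and the decision to stop, depend only on the states revealed before. Sums over $t$ run over the steps that are performed. Let $\F_t$ be the information available after step $t$. We call a sequence $(b_t)$ \emph{predictable} if $b_t$ is determined by $\F_{t-1}$, and we put $p_t=p_{e_t}$ and $r_t=p_t(1-p_t)$.

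For $i\in\{0,1\}$ let $\Prob^i_t$ be the product measure in which $e_1,\dots,e_{t-1}$ have their revealed states, $e_t$ has state $i$, and all other edges have their original laws. The symbols $\E^i_t$, $\Var^i_t$, and $\Cov^i_t$ refer to this measure. For a random variable $Y$ we write $Y_t=\E[Y\mid\F_t]$ and $\nabla_tY=\E^1_tY-\E^0_tY$. Then
\begin{equation}\label{eq:increment}
Y_t-Y_{t-1}=(\omega_t-p_t)\nabla_tY,
\end{equation}
and therefore
\begin{equation}\label{eq:onestep}
\Cov(Y,Y'\mid\F_{t-1})=\E\big[\Cov(Y,Y'\mid\F_t)\mid\F_{t-1}\big]+r_t\nabla_tY\,\nabla_tY' .
\end{equation}
If $Y$ is determined by the outcome of the exploration, summation gives
\begin{equation}\label{eq:cov}
\Cov(Y,Y')=\E\sum_tr_t\nabla_tY\,\nabla_tY' .
\end{equation}
We also record the martingale form of the Carleson embedding theorem.

\begin{lemma}\label{carleson}
Let $(s_t)$ be predictable and non-negative, and suppose that $\E[\sum_{t>u}s_t\mid\F_u]\le c$ for all $u\ge0$. Then $\E\sum_tY_{t-1}^2s_t\le4c\,\E Y^2$ for every $Y$.
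\end{lemma}

\begin{proof}
Let $M_u=\max_{0\le j\le u}Y_j^2$ and $M_{-1}=0$. Then $\sum_tY_{t-1}^2s_t$ is at most $\sum_{u\ge0}(M_u-M_{u-1})\sum_{t>u}s_t$. The expectation of this is at most $c\,\E\max_uY_u^2$, and Doob's inequality completes the proof.
\end{proof}

\subsection{Dual components}

We use the following theorem of van den Berg, H\"aggstr\"om, and Kahn.

\begin{lemma}[{\cite[Theorem~1.4]{BHK}}]\label{bhk}
Let $x$ and $g$ be vertices with $\Prob(x\ncon g)>0$. Conditionally on $x\ncon g$, the covariance of an increasing function of $C_x$ and an increasing function of $C_g$ is at most $0$.
\end{lemma}

For a non-empty set $R$ of \emph{roots}, let $U=U(R)$ be the set of vertices that are not connected to any root. The component of $x$ conditioned on $x\in U$ is the analogue of a branching process conditioned to die out. The next lemma bounds the influence of the event $x\in U$ on the whole of $U$ in terms of this one component. For $X\ge0$ we write $\Ent X=\E[X\log X]-\E X\log\E X$, with $0\log0=0$.

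\begin{lemma}\label{dual}
Let $h$ be a non-negative function on the vertices, let $x$ be a vertex, and put $I=\Ind_{\{x\in U\}}$ and $X=h(C_x)I$. Then
\[
0\le\Cov(I,h(U))\le\E X+18\Ent X .
\]
\end{lemma}

\begin{proof}
The lower bound is Harris' inequality. For the upper bound we identify all roots to one vertex $g$, and we may assume $x\ne g$. By continuity we may assume that $h>0$ and $0<p_e<1$ for all $e$. Replacing edges by bundles of parallel edges, we may further assume that $p_e\le1/2$.

Let $Y=h(U)-X$, the weight of the vertices connected to neither $x$ nor $g$. Since $\Cov(I,X)\le\E X$, it suffices to prove that $\Cov(I,Y)\le18\Ent X$.

We explore $C_x$. At each step we reveal an edge that joins a vertex already reached from $x$ to a vertex $z$ not yet reached. We stop when $g$ is reached or no such edge is left. The outcome determines $I$ and $X$. Fix a step $t$ and abbreviate
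\[
p=p_t,\qquad q=I_{t-1},\qquad q^i=\E^i_tI,\qquad m=X_{t-1},\qquad m^i=\E^i_tX .
\]
Then $q^1\le q\le q^0$, and $q,m>0$ because all remaining edges may be closed. Opening $e_t$ decreases $Y$ by $h(C_z)$ if $z$ is connected to neither $x$ nor $g$, and does not change $Y$ otherwise. Hence
\[
-\nabla_tY=b:=\E^0_t[h(C_z);\ z\in U,\ z\ncon x].
\]
In the same way,
\begin{align*}
q^1&=\Prob^0_t(x,z\in U),\\
m^1&=\E^0_t[h(C_x);\ x,z\in U]+\E^0_t[h(C_z);\ x,z\in U,\ z\ncon x].
\end{align*}
The event $z\in U$ is decreasing in $C_g$, so by Lemma~\ref{bhk} the first term of $m^1$ is at least $m^0q^1/q^0$. By the deletion principle applied to $C_z$, the second term is at least $q^0b$. Thus
\begin{equation}\label{eq:b}
b\le\frac{m^1q^0-m^0q^1}{(q^0)^2}.
\end{equation}

Let $\Q$ and $\Q'$ be the probability measures with densities $I/\E I$ and $X/\E X$. Given $\F_{t-1}$, the edge $e_t$ is open with probability $u=pq^1/q$ under $\Q$ and with probability $w=pm^1/m$ under $\Q'$. A direct calculation gives
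\[
p-u=\frac{r_t(q^0-q^1)}{q}\ge0,\qquad w-u=\frac{r_t(m^1q^0-m^0q^1)}{mq}\ge0 .
\]
Using~\eqref{eq:b}, $q\le q^0$, and $r_t\ge p/2$, we obtain
\begin{equation}\label{eq:source}
r_t\nabla_tI\,\nabla_tY=r_t(q^0-q^1)\,b\le2m\,\frac{(p-u)(w-u)}{p}.
\end{equation}
Put $\alpha=\sqrt w-\sqrt u\ge0$ and $\beta=|\sqrt w-\sqrt p|$. Then $w-u=\alpha^2+2\alpha\sqrt u$, and $(p-u)\sqrt u/p\le2(\sqrt p-\sqrt u)\le2(\alpha+\beta)$. Therefore
\[
\frac{(p-u)(w-u)}{p}\le\alpha^2+4\alpha(\alpha+\beta)\le7\alpha^2+2\beta^2\le7D(w\|u)+2D(w\|p),
\]
where $D(w\|u)$ is the relative entropy of two Bernoulli laws with parameters $w$ and $u$. In the last step we used the standard Hellinger bound $D(w\|u)\ge(\sqrt w-\sqrt u)^2$.

The density of $\Q'$ on $\F_{t-1}$ is $m/\E X$. So~\eqref{eq:cov} and~\eqref{eq:source} yield
\[
\Cov(I,Y)\le\E X\cdot\E_{\Q'}\sum_t\big(14D(w_t\|u_t)+4D(w_t\|p_t)\big).
\]
Both densities are determined by the exploration, and the chain rule for relative entropy gives
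\begin{align*}
\E_{\Q'}\sum_tD(w_t\|p_t)&=\E_{\Q'}\log\frac{X}{\E X}=\frac{\Ent X}{\E X},\\
\E_{\Q'}\sum_tD(w_t\|u_t)&=\E_{\Q'}\log\frac{X\,\E I}{\E X}\le\frac{\Ent X}{\E X}.
\end{align*}
This proves the lemma.
\end{proof}

\begin{remark}
If $h$ is the indicator function of a vertex $y$, then Lemma~\ref{dual} bounds the covariance of the events $x\con g$ and $y\con g$ by $\delta+18\delta\log(1/\delta)$, where $\delta=\Prob(x\con y\ncon g)$. Gladkov and Zimin~\cite{GZ} conjectured that this covariance is small whenever $\delta$ is small.
\end{remark}

We shall apply Lemma~\ref{dual} while the set of roots grows. For fixed $x$ and $h$, and with $U=U(R)$, define
\[
\Psi(\Prob,R)=\Cov\big(\Ind_{\{x\in U\}},h(U)\big)+\E[h(C_x);\ x\in U]\ge0 .
\]

\begin{lemma}\label{monotone}
For every vertex $v$ we have $\Psi(\Prob,R\cup\{v\})\le\Psi(\Prob,R)$.
\end{lemma}

\begin{proof}
Let $I_y=\Ind_{\{y\in U(R)\}}$ and $J_y=I_y\Ind_{\{y\con v\}}$. Then
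\[
\Psi(\Prob,R)=\sum_yh(y)\big(\Cov(I_x,I_y)+\Prob(x\con y,\ x\in U(R))\big).
\]
Adding the root $v$ replaces each $I_y$ by $I_y-J_y$ and lowers the last probability by $\E[J_xJ_y]$. So the coefficient of $h(y)$ changes by
\[
-\Cov(J_x,I_y)-\Cov(I_x,J_y)-\E J_x\,\E J_y .
\]
Condition on any value of $C_x$ for which $J_x=1$. If $y\in C_x$, then $I_y=1$. Otherwise the deletion principle shows that $I_y=1$ with probability at least $\E I_y$. Hence $\Cov(J_x,I_y)\ge0$, and by symmetry $\Cov(I_x,J_y)\ge0$.
\end{proof}

\section{Additive statistics: proof of Theorem~\ref{main}}\label{sec:main}

We now explore the whole of $G(P)$. The smallest vertex not yet reached is declared a \emph{seed} and counts as reached. We reveal, one at a time and according to a fixed rule, the unrevealed pairs that contain a reached vertex, and when a pair is open both its ends count as reached. Once no such pair is left, the component of the seed is complete and we choose the next seed. Every pair is revealed exactly once.

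Write $e_t=\{v_t,z_t\}$, where $v_t$ was reached before step $t$, and call $C_{v_t}$ the \emph{current} component. Let $\Touch_t$ be the event that $z_t\ncon v_t$ in $G(P)$. On this event $\omega_t=0$ and $C_{z_t}$ is explored after the current component; we then say that step $t$ \emph{touches} $C_{z_t}$. Let $\partial C$ be the set of steps that touch $C$. A pair that meets $C$ is revealed either at a step in $\partial C$ or while $C$ is current. Note that
\begin{equation}\label{eq:boundary}
\sum_{t\in\partial C}p_t\le\vol(C).
\end{equation}
Let $(b_t)$ be predictable, and let $\xi_t(C)$ be any weights, which may depend on the entire graph. Since $\Touch_t$ implies $\omega_t=0$, conditioning on $\F_{t-1}$ gives
\begin{equation}\label{eq:touch}
\E\sum_{C\in\Comp}\sum_{t\in\partial C}p_tb_t\,\xi_t(C)=\E\sum_tr_tb_t\,\E^0_t[\xi_t(C_{z_t});\Touch_t].
\end{equation}

To discount components of large volume, we add a ghost vertex $g$ and join it to each $v\in V$ independently with probability $1-e^{-\vol(v)/k}$. The edges at $g$ are never revealed. Let $R_t$ consist of $g$ and the seeds chosen before step $t$, and let $U_t=U(R_t)$ in the extended graph. In other words, $U_t$ is the union of those components of $G(P)$ that come after the current one and have no edge to $g$. We define the \emph{weight} of step $t$ as
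\[
a_t=\E^0_t[\vol(C_{z_t});\ z_t\in U_t]=\E^0_t\big[\vol(C_{z_t})\,e^{-\vol(C_{z_t})/k};\Touch_t\big].
\]
The weights are predictable, and $0\le a_t\le k/e$.

\begin{lemma}\label{future}
For every step $t$,
\[
\E^0_t\Big[\sum_{s>t,\ s\in\partial C_{z_t}}p_sa_s;\ z_t\in U_t\Big]\le2a_t+36\,a_t\log(k/a_t),
\]
where the right-hand side is $0$ if $a_t=0$.
\end{lemma}

\begin{proof}
Fix the history before step $t$ and work under $\Prob^0_t$. We use the function $\Psi$ on the extended graph, with $x=z_t$ and $h=\vol$ (the value $h(g)$ plays no role). For $s\ge t$ let $\Prob_s$ be the conditional law given $\F_s$. It is a product measure, and $\Prob_t=\Prob^0_t$.

Let $s>t$. The vertex $v_s$ is joined to a seed by revealed edges. So opening $e_s$ removes $C_{z_s}$ from $U_s$ if $z_s\in U_s$, and leaves $U_s$ unchanged otherwise. Therefore
\[
\nabla_s\vol(U_s)=-a_s,\qquad\nabla_s\Ind_{\{x\in U_s\}}=-\Prob^0_s(x\con z_s,\ x\in U_s).
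\]
The event $\{x\con z_s,\ x\in U_s\}$ equals $\{s\in\partial C_x,\ x\in U_t\}$, and it implies $\omega_s=0$. Hence~\eqref{eq:onestep} gives
\[
\Psi(\Prob_{s-1},R_s)=\E\big[\Psi(\Prob_s,R_s)\mid\F_{s-1}\big]+p_sa_s\,\Prob_{s-1}(s\in\partial C_x,\ x\in U_t).
\]
By Lemma~\ref{monotone}, the left-hand side is at most $\Psi(\Prob_{s-1},R_{s-1})$. We take expectations and sum over $s>t$. As $\Psi\ge0$, the expectation in the statement of the lemma is at most $\Psi(\Prob^0_t,R_t)$.

By Lemma~\ref{dual} we have $\Psi(\Prob^0_t,R_t)\le2a_t+18\Ent X$, where $X=\vol(C_x)\Ind_{\{x\in U_t\}}$ has mean $a_t$ under $\Prob^0_t$. Moreover $\E^0_tX^2\le\max_{y\ge0}y^2e^{-y/k}\le k^2$. If $a_t>0$, Jensen's inequality for the measure with density $X/a_t$ yields
\[
\Ent X\le a_t\log\frac{\E^0_tX^2}{a_t^2}\le2a_t\log(k/a_t),
\]
and if $a_t=0$, then $\Ent X=0$.
\end{proof}

We can now prove the Hardy-type inequality.

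\begin{lemma}\label{hardy}
For every predictable sequence $(b_t)$,
\[
\E\sum_{C\in\Comp\cap\Hk}\Big(\sum_{t\in\partial C}p_t|b_t|\Big)^2\le401\log^2k\cdot\E\sum_tr_tb_t^2 .
\]
\end{lemma}

\begin{proof}
Put $\bar a_t=a_t+1/k$, so that $0<\bar a_t\le k$, and let
\[
W_t(C)=\vol(C)+\sum_{s\ge t,\ s\in\partial C}p_s\bar a_s .
\]
By~\eqref{eq:boundary} we have $\vol(C)\le W_t(C)\le(1+k)\vol(C)$. Hence
\[
\sum_{t\in\partial C}\frac{p_t\bar a_t}{W_t(C)}=\sum_t\Big(1-\frac{W_{t+1}(C)}{W_t(C)}\Big)\le\sum_t\log\frac{W_t(C)}{W_{t+1}(C)}\le\log(1+k).
\]
For $C\in\Hk$ we have $e^{1-\vol(C)/k}\ge1$, so the Cauchy--Schwarz inequality gives
\[
\Big(\sum_{t\in\partial C}p_t|b_t|\Big)^2\le e\log(1+k)\sum_{t\in\partial C}\frac{p_tb_t^2}{\bar a_t}\,W_t(C)\,e^{-\vol(C)/k}.
\]
We sum over $C$ and apply~\eqref{eq:touch}. Since $W_t(C)$ does not depend on the edges at $g$, the left-hand side in the lemma is at most
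\begin{equation}\label{eq:schur}
e\log(1+k)\cdot\E\sum_t\frac{r_tb_t^2}{\bar a_t}\,\E^0_t[W_t(C_{z_t});\ z_t\in U_t].
\end{equation}
By~\eqref{eq:boundary} again,
\[
W_t(C)\le2\vol(C)+a_t+\sum_{s>t,\ s\in\partial C}p_sa_s .
\]
For $a>0$ we have $a\log(k/a)=2a\log k+a\log\frac1{ka}\le2a\log k+\frac1{ek}$. So Lemma~\ref{future} and $k\ge2$ imply
\begin{align*}
\E^0_t[W_t(C_{z_t});\ z_t\in U_t]&\le5a_t+36a_t\log(k/a_t)\\
&\le(14+72\log k)\,\bar a_t\le93\,\bar a_t\log k .
\end{align*}
Inserting this into~\eqref{eq:schur} and using $\log(1+k)\le1.585\log k$ completes the proof.
\end{proof}

From now on we write $\Lambda=500\log^2k$. For $1\le j\le n$, let $\tau_j$ be the time at which the $j$-th explored component is complete, or the final time if there are fewer than $j$ components. Put $\tau_0=0$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Y$ be a function of $G(P)$. If $C$ is the $j$-th explored component, define
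\[
\Gamma_Y(C)=|Y_{\tau_j}-Y_{\tau_{j-1}}|+\sum_{t\in\partial C}p_t|\nabla_tY| .
\]
The $\tau_j$ are stopping times, so $\sum_j\E(Y_{\tau_j}-Y_{\tau_{j-1}})^2=\Var Y$. Lemma~\ref{hardy}, equation~\eqref{eq:cov}, and the triangle inequality therefore give
\begin{equation}\label{eq:gamma}
\E\sum_{C\in\Comp\cap\Hk}\Gamma_Y(C)^2\le\big(1+\sqrt{401}\log k\big)^2\Var Y\le\Lambda\Var Y .
\end{equation}

Fix $H\in\Hk$ with $\Prob(H\in\Comp)>0$. On the event $H\in\Comp$, equation~\eqref{eq:increment} shows that
\[
\Big|\sum_{t:\ e_t\text{ meets }H}(Y_t-Y_{t-1})\Big|\le\Gamma_Y(H).
\]
This event depends only on the pairs that meet $H$. If $e_t$ does not meet $H$, the event is thus independent of $\omega_t$ given $\F_{t-1}$. Consequently
\begin{equation}\label{eq:local}
\E\big[(Y_t-Y_{t-1})\Ind_{\{e_t\text{ does not meet }H\}}\Ind_{\{H\in\Comp\}}\mid\F_{t-1}\big]=0 .
\end{equation}
It follows that $|\E[Y\mid H\in\Comp]-\E Y|\le\E[\Gamma_Y(H)\mid H\in\Comp]$. Now~\eqref{eq:bessel} follows from Jensen's inequality and~\eqref{eq:gamma}.

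Finally, take $Y=\Phi$. By the Cauchy--Schwarz inequality and~\eqref{eq:bessel},
\begin{align*}
\Var\Phi&=\sum_{H\in\Hk}\varphi(H)\,\Prob(H\in\Comp)\big(\E[\Phi\mid H\in\Comp]-\E\Phi\big)\\
&\le\Big(\E\sum_{C\in\Comp}\varphi(C)^2\Big)^{1/2}(\Lambda\Var\Phi)^{1/2},
\end{align*}
which is~\eqref{eq:main}.
\end{proof}

\section{Component counts: proof of Corollary~\ref{counts}}

Theorem~\ref{main} holds for all matrices, so it can be applied again at any moment of the exploration. This turns the variance bound into an exponential one.

\begin{proof}[Proof of Corollary~\ref{counts}]
The variance bound is a special case of~\eqref{eq:main}. Given $\F_t$, the graph is distributed as $G(P')$, where $P'$ is obtained by replacing the revealed entries with $0$ or $1$. If $H\in\mathcal{A}$ is a component of $G(P')$ with positive probability, then every revealed open pair that meets $H$ is an edge of $H$. Its volume with respect to $P'$ is thus at most $k+|H|(|H|-1)\le k^2$. So~\eqref{eq:main} gives $\Var(N\mid\F_t)\le4\Lambda N_t$.

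We may assume $x\ge1$, as the bound is trivial otherwise. Let $y=4\sqrt{\Lambda(\mu+x)}\ge2$ and $j=\lfloor x/(y+2)\rfloor$. Put $\theta_0=0$, and let $\theta_{i+1}$ be the first time $t>\theta_i$ with $|N_t-N_{\theta_i}|\ge y$, if there is one. The steps of $(N_t)$ have absolute value at most $2$. Hence $N_{\theta_i}\le\mu+x$ for $i<j$, and the event $|N-\mu|\ge x$ implies that $\theta_j$ exists. By Kolmogorov's maximal inequality, for $i<j$ the conditional probability that $\theta_{i+1}$ exists, given the history up to $\theta_i$, is at most $4\Lambda(\mu+x)/y^2=1/4$. Therefore
\[
\Prob(|N-\mu|\ge x)\le4^{-j}\le4\cdot4^{-x/(2y)} ,
\]
and the claim follows since $8\sqrt{500}/\log4<130$.
\end{proof}

\section{Normal approximation: proof of Theorem~\ref{clt}}

We use the martingale central limit theorem of Heyde and Brown~\cite{HB}, in the form given by Haeusler.

\begin{lemma}[{\cite[Theorem~1]{Hae}}]\label{heyde}
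Let $D_1,\dots,D_T$ be martingale differences with respect to $(\F_t)$, let $\Theta=\sum_t\E[D_t^2\mid\F_{t-1}]$, and let $\sigma^2=\E\Theta>0$. Then
\[
\sup_{x\in\R}\Big|\Prob\Big(\sum_tD_t\le x\sigma\Big)-\mathcal{N}(x)\Big|\le K\left(\frac{\sum_t\E D_t^4+\Var\Theta}{\sigma^4}\right)^{1/5}.
\]
\end{lemma}

We also need the dual form of Lemma~\ref{hardy}. Let $\xi(C)\ge0$ be weights that may depend on the entire graph and vanish for $C\notin\Hk$. Then
\begin{equation}\label{eq:dualhardy}
\E\sum_tr_t\big(\E^0_t[\xi(C_{z_t});\Touch_t]\big)^2\le\Lambda\,\E\sum_{C\in\Comp}\xi(C)^2 .
\end{equation}
Indeed, put $b_t=\E^0_t[\xi(C_{z_t});\Touch_t]$. By~\eqref{eq:touch} the left-hand side equals $\E\sum_C\xi(C)\sum_{t\in\partial C}p_tb_t$, and we apply the Cauchy--Schwarz inequality and Lemma~\ref{hardy}.

\begin{proof}[Proof of Theorem~\ref{clt}]
We apply Lemma~\ref{heyde} to $D_t=\Phi_t-\Phi_{t-1}$, with the exploration of Section~\ref{sec:main}. One edge changes $\Phi$ by at most $3M$, so $\sum_t\E D_t^4\le9M^2\sigma^2$. It remains to show that
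\begin{equation}\label{eq:theta}
\Var\Theta\le KM^2(\Lambda^2\sigma^2+\Lambda S).
\end{equation}
We have $\E[\Theta\mid\F_t]=\sum_{s\le t}r_s(\nabla_s\Phi)^2+\Var(\Phi\mid\F_t)$, and the sum is determined by $\F_{t-1}$. Thus~\eqref{eq:cov} gives
\[
\Var\Theta=\E\sum_tr_t\big(\Var^1_t\Phi-\Var^0_t\Phi\big)^2 .
\]

At step $t$, let $X$ be the value of $\varphi$ on the current component, and let $\Phi'$ be the sum of $\varphi$ over all later components. The earlier components are known, so
\[
\Var^i_t\Phi=\Var^i_t\Phi'+c^i_t,\qquad\text{where }c^i_t=\Cov^i_t(X,2\Phi-X).
\]
The following two claims therefore imply~\eqref{eq:theta}.

\begin{claim}
$\E\sum_tr_t(\Var^1_t\Phi'-\Var^0_t\Phi')^2\le KM^2(\Lambda^2\sigma^2+\Lambda S)$.
\end{claim}

\begin{proof}
Opening $e_t$ decreases $\Phi'$ by $B=\varphi(C_{z_t})\Ind_{\Touch_t}$. Hence
\[
\Var^1_t\Phi'-\Var^0_t\Phi'=-2\Cov^0_t(B,\Phi)+2\Cov^0_t(B,X)+\Var^0_tB .
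\]
The last two terms together have absolute value at most $5M\,\E^0_t|B|$, and~\eqref{eq:dualhardy} gives $\E\sum_tr_t(\E^0_t|B|)^2\le\Lambda S$.

For the first term, note that $\Cov^0_t(B,\Phi)=\E^0_t[B\sum_{s>t}D_s]$. Here $B$ is the sum of $\varphi(H)\Ind_{\{H\in\Comp\}}$ over all $H$ that contain $z_t$ but not $v_t$. By~\eqref{eq:local}, we may keep only the steps $s$ for which $e_s$ meets $C_{z_t}$. These are some of the steps in $\partial C_{z_t}$, together with all steps at which $C_{z_t}$ is current. Consequently
\[
|\Cov^0_t(B,\Phi)|\le M\,\E^0_t\big[\Gamma_\Phi(C_{z_t})\Ind_{\{C_{z_t}\in\Hk\}};\Touch_t\big].
\]
By~\eqref{eq:dualhardy} and~\eqref{eq:gamma} we obtain $\E\sum_tr_t\Cov^0_t(B,\Phi)^2\le M^2\Lambda^2\sigma^2$.
\end{proof}

\begin{claim}
$\E\sum_tr_t(c^1_t-c^0_t)^2\le KM^2(\sigma^2+S)$.
\end{claim}

\begin{proof}
Fix $j$. Let $X$ be the value of $\varphi$ on the $j$-th explored component, or $0$ if there is none, and let
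\[
Y=2(\Phi_{\tau_j}-\Phi_{\tau_{j-1}})-(X-X_{\tau_{j-1}}).
\]
Since $X$ is determined at time $\tau_j$, we have $c^i_t=\Cov^i_t(X,Y)$ for $\tau_{j-1}<t\le\tau_j$. Using $\E^i_tX=X_{t-1}+(i-p_t)\nabla_tX$ and the same identity for $Y$, we get for these $t$
\[
c^1_t-c^0_t=\nabla_t(XY)-X_{t-1}\nabla_tY-Y_{t-1}\nabla_tX-(1-2p_t)\nabla_tX\,\nabla_tY .
\]
As $|X|\le M$, this implies
\[
|c^1_t-c^0_t|\le|\nabla_t(XY)|+3M|\nabla_tY|+|Y_{t-1}\nabla_tX| .
\]
We bound the first two terms by~\eqref{eq:cov}. For the third we use Lemma~\ref{carleson} with $s_t=r_t(\nabla_tX)^2$ and $c=M^2$. This gives
\[
\E\sum_{\tau_{j-1}<t\le\tau_j}r_t(c^1_t-c^0_t)^2\le3(1+9+4)M^2\,\E Y^2 .
\]
Finally, $\E Y^2\le8\,\E(\Phi_{\tau_j}-\Phi_{\tau_{j-1}})^2+2\,\E X^2$, and the sum of the right-hand side over $j$ is $8\sigma^2+2S$.
\end{proof}

This proves~\eqref{eq:theta}, and Theorem~\ref{clt} follows from Lemma~\ref{heyde}.
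\end{proof}

\section{Large components: proof of Theorem~\ref{large}}

For this statistic the exploration of a single component suffices. As in Lemma~\ref{dual}, we compare the effect of one step on the rest of the graph with its effect on the component being explored.

\begin{proof}[Proof of Theorem~\ref{large}]
Fix $x\in V$, and put $A=h(C_x)$, $I=\Ind_{\{A\ge\ell\}}$, and $\rho=\E I$. We shall show that
\begin{equation}\label{eq:goal}
\Cov(I,Z_\ell)\le9\ell\rho .
\end{equation}
Multiplying by $h(x)$ and summing over $x$ then proves the theorem.

We explore $C_x$ completely, revealing at each step a pair that joins a reached vertex to a vertex $z$ not yet reached. Let $J=(2\ell-A)\Ind_{\{A<\ell\}}$. At step $t$ put $B=h(C_z)\Ind_{\{z\ncon x\}}$, so that opening $e_t$ turns $A$ into $A+B$. We abbreviate
\begin{gather*}
\alpha=\nabla_tI=\Prob^0_t(A<\ell\le A+B),\qquad\delta=-\nabla_tJ\ge0,\\
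q=\Prob^0_t(A<\ell),\qquad b=\E^0_t[B;\ B<\ell].
\end{gather*}
Steps with $q=0$ have $\alpha=0$, and we omit them from the sums below. Opening $e_t$ increases $Z_\ell$ by
\[
A\Ind_{\{A<\ell\le A+B\}}+B\Ind_{\{B<\ell\le A+B\}}\le2\ell\,\Ind_{\{A<\ell\le A+B\}}+B\Ind_{\{B<\ell\le A\}} .
\]
It decreases $J$ by $B$ if $A+B<\ell$, and by at least $\ell$ if $A<\ell\le A+B$. So it decreases $J$ by at least $B\Ind_{\{B<\ell,\,A<\ell\}}$. The deletion principle applied to $C_z$ now gives
\[
\nabla_tZ_\ell\le2\ell\alpha+(1-q)b\qquad\text{and}\qquad\delta\ge qb .
\]
Since $1-q\le I_{t-1}$ and $0<\E^0_tJ\le2\ell q$, we obtain
\begin{equation}\label{eq:three}
\nabla_tI\,\nabla_tZ_\ell\le2\ell\alpha^2+\frac{\alpha I_{t-1}\delta}{q}
\le2\ell\alpha^2+\frac{\ell}{2}\cdot\frac{\alpha^2}{q}+I_{t-1}^2\,\frac{\delta^2}{\E^0_tJ}.
\end{equation}

We multiply by $r_t$, sum over $t$, and take expectations. By~\eqref{eq:cov}, the first term contributes $2\ell\Var I\le2\ell\rho$. For the other two, let $Y\ge0$ satisfy $\nabla_tY\le0$. The function $y\log y$ has second derivative at least $1/\E^0_tY$ on $(0,\E^0_tY]$, so
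\begin{equation}\label{eq:entropy}
\frac{r_t(\nabla_tY)^2}{\E^0_tY}\le2\big(\E[Y_t\log Y_t\mid\F_{t-1}]-Y_{t-1}\log Y_{t-1}\big).
\end{equation}
With $Y=1-I$, this shows that the second term of~\eqref{eq:three} contributes at most $-\ell(1-\rho)\log(1-\rho)\le\ell\rho$. With $Y=J\le2\ell$, it shows that $s_t=r_t(\nabla_tJ)^2/\E^0_tJ$ satisfies
\[
\E\Big[\sum_{t>u}s_t\Bigm|\F_u\Big]\le2J_u\log\frac{2\ell}{J_u}\le\frac{4\ell}{e}.
\]
By Lemma~\ref{carleson}, the third term of~\eqref{eq:three} thus contributes at most $16\ell\rho/e$. Since $3+16/e<9$, inequality~\eqref{eq:goal} follows from~\eqref{eq:cov}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{lln}]
Take $h=1$, so that $\E Z_\ell=\sum_x\Prob(|C_x|\ge\ell)$. This is non-increasing and left-continuous in $\ell$. Hence $\kappa$ is well defined, $\E Z_\ell\ge\kappa$ for $\ell\le\kappa$, and $\E Z_\ell\le\kappa$ for $\ell>\kappa$.

For $\lambda>1$, Markov's inequality gives $\Prob(L_1\ge\lambda\kappa)\le\E Z_{\lambda\kappa}/(\lambda\kappa)\le1/\lambda$. Together with the hypothesis, this shows that $L_2/\kappa\to0$ in probability. We can therefore choose $\ell=o(\kappa)$ such that whp $L_2<\ell$. Let $m=\E Z_\ell$, so that eventually $m\ge\kappa$. By Theorem~\ref{large} we have $\Var Z_\ell\le9\ell m=o(m^2)$. So whp $Z_\ell=(1+o(1))m>0$, and since $L_2<\ell$, whp $L_1=Z_\ell$.

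It remains to compare $m$ with $\kappa$. For fixed $\eta\in(0,1)$, whp $Z_{(1-\eta)m}\ge L_1=(1+o(1))m$. Thus eventually $\E Z_{(1-\eta)m}\ge(1-\eta)m$, which means $\kappa\ge(1-\eta)m$. Hence $m=(1+o(1))\kappa$.
\end{proof}

\section{Discussion}

A proof that a random graph has a giant component of a given size usually has three parts: a first moment estimate, a second moment estimate, and a uniqueness argument such as sprinkling. The first and the last depend on the model. Theorem~\ref{large} shows that the second does not, provided that the edges are independent. Theorem~\ref{main} shows the same for every additive statistic, at the cost of a logarithmic factor.

We have not been able to decide whether this factor is necessary. One logarithm comes from the entropy in Lemma~\ref{future}, and the other from the sum over scales in Lemma~\ref{hardy}. We know of no family of examples in which the ratio of $\Var\Phi$ to $\E\sum_C\varphi(C)^2$ is unbounded. If~\eqref{eq:main} holds with an absolute constant, then in every $G(P)$ components of a prescribed kind exist whp as soon as their expected number tends to infinity. It would also be interesting to know whether Theorem~\ref{clt} remains true without the term involving $S$.

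\end{document}
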